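\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Var{\mathop{\rm Var}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\newcommand{\findem}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{Full expansions for the maximum of smooth Gaussian fields on fractal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand to all orders the tail of the maximum of a smooth stationary Gaussian field over a set $S\subset\R^n$, when $S$ is a compact subanalytic set or a self-similar set with subanalytic holes. The exponents are built from the complex dimensions of $S$. A condition on the holes is needed: we construct a self-similar set satisfying the open set condition that has no full expansion. We also construct two sets whose tubes have the same volume at every radius, only one of which has a full expansion.
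\end{abstract}

\section{Introduction}

Let $\{X(t):t\in\R^n\}$ be a smooth stationary centered Gaussian field with $\Var X(t)=1$ and $\Var X'(t)=I_n$, and let $M_S$ be its maximum on a compact set $S$. Write $\varphi$ and $\Psi$ for the standard normal density and tail. For an interval of length $L$, Rice's bound \cite{Rice}
$$\P(M_S>u)\le\Psi(u)+L\varphi(u)/\sqrt{2\pi}$$
is exact up to a term exponentially smaller than $\varphi(u)$. In any dimension, the expected Euler characteristic gives a sum of $n+1$ terms with the same accuracy, provided that $S$ is piecewise smooth and locally convex (see \cite{Pit,TTA,AT,AW09}).

Much less is known for other sets. Takemura and Kuriki \cite{TK} showed that the lower order terms of the formal tube formula fail in general when the critical radius vanishes. Let $S^\epsilon$ be the tube of radius $\epsilon$ around $S$, and $\lambda_n$ Lebesgue measure. Aza\"{\i}s and Wschebor \cite{AW} proved that $\lambda_n(S^\epsilon)\simeq C\epsilon^{n-d}$ implies
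$$\P(M_S>u)\simeq\frac{C\,\Gamma(1+(n-d)/2)}{2^{d/2}\pi^{n/2}}\,u^{d-1}\varphi(u),$$
and left open the problem of full expansions on fractal sets. Aza\"{\i}s and Pham \cite{AP} found three terms for planar sets with piecewise $\mathcal C^2$ boundary. They asked for expansions in higher dimension, and conjectured that the link between the tail and the volume of tubes persists there and for fractals.

We address these questions to all orders. Theorem \ref{main} gives an expansion with remainder $O(u^{-N}\varphi(u))$, for every $N$ and in every dimension. It covers all compact subanalytic sets, with no convexity assumption, and a class of fractals that contains the usual Cantor sets on the line and the Sierpinski gasket and carpet. Theorem \ref{neg} shows that the problem has a negative answer for general self-similar sets, and that no hypothesis on the volume of tubes can guarantee a positive one.

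Theorem \ref{main} does not cover the von Koch curve, the Menger sponge or Cantor dusts in dimension $n\ge2$, and we do not know whether these have full expansions. Apart from the examples of Section \ref{exam}, we do not compute the coefficients.

The localization around a single high maximum comes from \cite{AW}; the convexity of high excursion sets is also proved in \cite{CHS}. Our radial change of variables is that of the tube method \cite{Sun}. The decomposition into holes is borrowed from fractal tube formulas \cite{LvF,LP,PW}. Expanding an integral by reducing it to monomials is classical \cite{AGV}; for subanalytic volumes see \cite{CLR}. The point here is to approximate the tail to any order by a finite-dimensional subanalytic integral, and to sum such integrals over holes of all scales.

\medskip

We use the following definitions. \emph{Subanalytic} means globally subanalytic. This class contains the semialgebraic sets and the compact sets described by finitely many analytic inequalities. It is stable under Boolean operations, closures and projections.

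Let $f_1,\dots,f_k$ be similarities with ratios $c_1,\dots,c_k\in(0,1)$. For a finite word $w$, possibly empty, $f_w$ is the corresponding composition and $c_w$ its ratio. Put
$$\zeta(\sigma)=\sum_wc_w^\sigma=\Big(1-\sum_ic_i^\sigma\Big)^{-1}.$$
The poles of $\zeta$ form the set $\mathcal D$ of \emph{complex dimensions}. The only real one is the similarity dimension $d$. The ratios are of \emph{lattice type} if they are integer powers of one number.

A compact set $S$ has \emph{tame holes} if
\begin{equation}\label{holes}
\R^n\setminus S=G_0\ \sqcup\ \bigsqcup_wf_w(G),
\end{equation}
where $G_0$ and $G$ are open and subanalytic, and $Q=\R^n\setminus G_0$ is compact. The case $G=\emptyset$ gives all compact subanalytic sets.

Finally, the tail has a \emph{full expansion} if, for every $N$, the ratio $\P(M_S>u)/\varphi(u)$ differs by $O(u^{-N})$ from a finite sum of terms
\begin{equation}\label{terms}
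u^q(\log u)^l\,p(\log u),\qquad q\in\R,\quad l\in\{0,1,\dots\},
\end{equation}
where $p$ is almost periodic, that is, a uniform limit of trigonometric polynomials. The letters $c,C$ denote positive constants that may change from line to line.

\section{Main theorem}

We assume throughout that:
\begin{itemize}
\item $X$ is Gaussian, centered and stationary, with $\mathcal C^\infty$ paths and covariance $\rho$.
\item $\rho(0)=1$ and $\Var X'(0)=I_n$.
\item $\rho(h)<1$ for $h\neq0$.
\end{itemize}
Given $X(t)=x$ and $X'(t)=0$, the field $X(t+\cdot)$ has the law of $x\rho+R$, where
$$R(h)=X(h)-\rho(h)X(0)+\langle\rho'(h),X'(0)\rangle .$$
Note that $R(0)=0$ and $R'(0)=0$. We use repeatedly Borell's inequality: a $\mathcal C^j$ norm of a smooth Gaussian field on a ball exceeds $y$ with probability at most $Ce^{-cy^2}$.

Fix $D$ with $S\subset B(0,D)$. Let $\|f\|$ be the supremum of $|f|$, $|f'|$ and the operator norm $|f''|$ on $B(0,2D+2)$. Choose $r\in(0,1)$ such that $|\rho''+I_n|\le1/4$ on $B(0,r)$. Then choose $\eta\in(0,1/4)$ such that $\rho(h)\le1-3\eta$ for $r\le|h|\le2D+2$. Call $f$ a \emph{peak} if
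$$f'(0)=0,\qquad u<f(0)<(1+\eta)u,\qquad\|f/f(0)-\rho\|<\eta .$$
A peak satisfies $|f''/f(0)+I_n|\le1/2$ on $B(0,r)$, and $f(h)<u$ for $r\le|h|\le2D+2$. So the set $K_f=\{|h|<r:f(h)>u\}$ is open and convex, contains no critical point other than $0$, and satisfies
\begin{equation}\label{balls}
B\big(0,\sqrt{4b/3}\big)\subset K_f\subset B\big(0,2\sqrt b\big),\qquad b=1-u/f(0).
\end{equation}
Define a finite measure $\Pi_u$ on convex sets by
$$\int F\,d\Pi_u=(2\pi)^{-n/2}\int_u^\infty\E\Big[F(K_f)\,|\det f''(0)|\,\mathbf 1_{\{f\text{ is a peak}\}}\Big]\varphi(x)\,dx,$$
where $f=x\rho+R$.

\begin{lem}\label{palm}
There is $\delta>0$ such that, uniformly over compact sets $S\subset B(0,D)$,
$$\P(M_S>u)=\int\lambda_n(S-K)\,\Pi_u(dK)+O\big(\varphi(u)e^{-\delta u^2}\big),$$
where $S-K=\{t-h:t\in S,\ h\in K\}$.
\end{lem}

\emph{Proof:} Let $\mathcal N$ be the set of $t\in B(0,D+1)$ such that $X(t+\cdot)$ is a peak. It has at most one point. If $t\in\mathcal N$, then $M_S>u$ exactly when $t\in S-K_{X(t+\cdot)}$. The weighted Rice formula (\cite{AW09}, Theorem 6.4, extended to measurable weights by a monotone class argument) shows that the integral in the statement equals $\P(M_S>u,\ \mathcal N\neq\emptyset)$.

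It remains to bound $\P(M_S>u,\ \mathcal N=\emptyset)$. Take a $u^{-2}$-net of $B(0,D)$ with $O(u^{2n})$ points, and a small $\epsilon>0$. For $t$ in the net, $R_t=X-X(t)\rho(\cdot-t)$ is independent of $X(t)$. We discard the following events:
\begin{itemize}
\item $|X'|>u^2$ somewhere in $B(0,D)$;
\item $X(t)>(1+\epsilon)u$ for some $t$ in the net;
\item for some $t$ in the net, $X(t)>u-1$ and the $\mathcal C^2$ norm of $R_t$ on $B(0,4D+4)$ exceeds $\epsilon u$.
\end{itemize}
Their total probability is $O(\varphi(u)e^{-\delta u^2})$ for some $\delta>0$.

Outside these events, $M_S>u$ gives a point $t$ of the net, within $u^{-2}$ of a point where $X>u$, such that $u-1<X(t)\le(1+\epsilon)u$. Moreover $X/X(t)$ is within $2\epsilon$ of $\rho(\cdot-t)$ in $\mathcal C^2$ norm. So $X$ is strongly concave on $B(t,r)$, and its maximum there is attained at a point $t^*$ with $|t^*-t|\le C\epsilon$ and $u<X(t^*)\le(1+C\epsilon)u$. Since $\rho$ is $\mathcal C^3$, we get $\|X(t^*+\cdot)/X(t^*)-\rho\|\le C\epsilon$. Thus $t^*\in\mathcal N$ if $\epsilon$ is small enough. \findem

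The next lemma replaces $\Pi_u$ by a finite-dimensional Laplace integral over a family of sets that does not depend on $u$.

\begin{lem}\label{finite}
For every $N$ there exist a set $U=\{(a,b)\in\R^m\times\R:|a|<\eta_1,\ 0<b<\eta_1\}$, a semialgebraic family $K(a,b)$ of open convex sets satisfying the inclusions (\ref{balls}), and a bounded positive semialgebraic function $g$ on $U$ with the following property. For every bounded measurable $F$ that is increasing for inclusion,
$$\int F\,d\Pi_u=\varphi(u)\,u^{n+m+1}\int_UF(K(a,b))\,g\,e^{-u^2H}\,da\,db+O\big(u^{-N}\varphi(u)\big),$$
where
$$H(a,b)=\frac12\Big(\frac{1+|a|^2}{(1-b)^2}-1\Big)\ \ge\ b+\frac{|a|^2}2 .$$
\end{lem}

\emph{Proof:} Fix $J\ge2(N+n+1)$, and let $\rho_J$ and $R_J$ be the Taylor polynomials of degree $J$ of $\rho$ and $R$ at $0$. Write $R_J=\sum_{i=1}^m\xi_iP_i$, where $\xi$ is a standard Gaussian vector and the $P_i$ are linearly independent polynomials with $P_i(0)=0$ and $P_i'(0)=0$. Put $p_a=\rho_J+\sum a_iP_i$. Choose $r_1\le r$ and $\eta_1<r_1^2/8$ such that $|p_a''+I_n|\le1/2$ on $B(0,r_1)$ for $|a|<\eta_1$. For $0<b<2\eta_1$ set
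$$K(a,b)=\{|h|<r_1:p_a(h)>1-b\}.$$

The substitution $x=u/(1-b)$, $\xi=xa$ turns the weight
$$(2\pi)^{-n/2}\,|\det f''(0)|\,\varphi(x)\,dx\ (2\pi)^{-m/2}e^{-|\xi|^2/2}\,d\xi$$
into $\varphi(u)u^{n+m+1}g\,e^{-u^2H}\,da\,db$, with
$$g=(2\pi)^{-(n+m)/2}(1-b)^{-n-m-2}\det(-p_a''(0)).$$
So both integrals in the statement are integrals over $(x,R)$ with the same weight.

Let $E$ be the event that the $\mathcal C^{J+1}$ norm of $R$ on $B(0,2D+2)$ is at most $\epsilon u$. In both integrals, the region where $x\ge u+1$ or $E$ fails contributes $O(u^ne^{-u}\varphi(u))$. On the remaining region, for $\epsilon$ small and $u$ large, $f$ is a peak, $(a,b)\in U$ and $b<1/u$. For $|h|\le2/\sqrt u$, Taylor's formula gives
$$|f(h)/x-p_a(h)|\le\delta_u=Cu^{-(J+1)/2}.$$
By (\ref{balls}) it follows that $K(a,b-\delta_u)\subset K_f\subset K(a,b+\delta_u)$, with $K(a,b)=\emptyset$ for $b\le0$.

Put $F_a(b)=F(K(a,b))$ for $b>0$, and $F_a(b)=\inf F$ for $b\le0$. This function is bounded and increasing, so
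$$\int_0^{1/u}\big(F_a(b+\delta_u)-F_a(b-\delta_u)\big)\,db\le C\delta_u .$$
Since $\int u^me^{-u^2|a|^2/2}da$ is a constant, replacing $F(K_f)$ by $F(K(a,b))$ costs at most $Cu^{n+1}\delta_u\varphi(u)$. \findem

\begin{theo}\label{main}
Let $S$ have tame holes. Assume that the law of $X$ is invariant under the orthogonal parts of the $f_i$; this is automatic if the $f_i$ are homotheties or if $X$ is isotropic.
\begin{enumerate}
\item For every $N$ there are finitely many rational numbers $q_j$ and $\kappa_j>0$, and polynomials $P_j$, $P_{j,\omega}$, such that
\begin{equation}\label{expansion}
\frac{\P(M_S>u)}{\varphi(u)}=\sum_ju^{q_j}\Big(P_j(\log u)+\sum_{\omega\in\mathcal D}u^{\kappa_j\omega}P_{j,\omega}(\log u)\Big)+O(u^{-N}).
\end{equation}
The series over $\omega$ is the limit of the sums over $|\Im\omega|<T_i$, for a sequence $T_i\to\infty$ that depends only on the ratios.
\item If the ratios are of lattice type, these series converge absolutely and the tail has a full expansion.
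\item If $S$ is subanalytic, (\ref{expansion}) holds without the series over $\omega$. The tail then has a full expansion in rational powers of $u$ and integer powers of $\log u$.
\end{enumerate}
\end{theo}

\emph{Proof: Step 1. Reduction to subanalytic integrals.} Write $A\ominus K=\{t:t+K\subset A\}$. A connected set misses $S$ exactly when it lies in one of the open sets of (\ref{holes}). Hence
\begin{equation}\label{split}
\lambda_n(S-K)=\lambda_n(Q-K)-\sum_w\lambda_n(f_w(G)\ominus K).
\end{equation}
The measure $\Pi_u$ inherits the invariance of $X$, so we may replace $f_w(G)$ by $c_wG$ when we integrate (\ref{split}). The resulting function of $K$ is bounded and increasing, and we apply Lemmas \ref{palm} and \ref{finite} to it. The factor $u^{n+m+1}$ does not change the form of (\ref{expansion}), so it is enough to expand the integrals over $U$ to an arbitrary order.

Put $d\mu=g\,da\,db\,dt$. The first term of (\ref{split}) gives
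$$I_A(u)=\int_Ae^{-u^2H}d\mu$$
for the bounded subanalytic set $A=\{(a,b,t):t\in Q-K(a,b)\}$.

For the other terms assume $G\ne\emptyset$. Then $\sum_wc_w^n<\infty$, so $d<n$. On $U\times G$ define
$$\tau(a,b,t)=\sup\{y>0:t+yK(a,b)\subset G\}.$$
This function is positive and subanalytic, and $\tau\le Cb^{-1/2}$ by (\ref{balls}). Since $K(a,b)$ is open, convex and contains $0$,
$$\lambda_n(\ell G\ominus K(a,b))=\ell^n\,\lambda_n\{t\in G:\tau\ge1/\ell\}.$$
We must therefore expand $I_A$ for bounded subanalytic $A\subset U\times\R^n$, and
\begin{equation}\label{sumholes}
\sum_wc_w^n\int_{\{\tau\ge1/c_w\}}e^{-u^2H}d\mu .
\end{equation}
Fix an irrational $\sigma_0\in(n,n+1)$. Since $H\ge b$,
\begin{equation}\label{integrable}
\int_{U\times G}H^{-1/4}\tau^{\sigma_0-n}\,d\mu<\infty .
\end{equation}

\emph{Step 2. Reduction to monomials.} We use the rectilinear preparation theorem (\cite{CM}, Theorem 1.5) in the following form. Consider finitely many positive subanalytic functions on a bounded subanalytic set. Up to a null set, this set is a finite disjoint union of images of analytic diffeomorphisms defined on products $Y\times(0,1)^e$, with $Y$ bounded. In the coordinates $(y,z)$ of each product, the given functions and the absolute Jacobian have the form $z^\alpha v(y,z)$ with $\alpha\in\mathbb Q^e$. Here $v$ is a \emph{unit}: $v$ is positive and smooth in $z\in[0,1]^e$, and $v$, $1/v$ and each $z$-derivative of $v$ are bounded uniformly in $y$.

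Apply this to $g$, $H$ and $\tau$ on $U\times G$. In each chart, up to units,
$$H=z^\alpha,\qquad\tau=z^{-\beta},\qquad d\mu=z^{\gamma-1}dy\,dz .$$
We have $\alpha_j\ge0$ because $H$ is bounded. By (\ref{integrable}),
\begin{equation}\label{positive}
\gamma_j-\alpha_j/4-\beta_j(\sigma_0-n)>0\quad\text{for all }j.
\end{equation}

Let $\chi$ be a smooth cutoff, equal to $1$ near $0$ and supported in $[0,\epsilon)$. Insert $1=\chi(z_j)+(1-\chi(z_j))$ for every $j$ and expand the product. In each resulting piece, the variables carrying $1-\chi$ stay away from $0$. We merge them with $y$, and absorb their powers in the units. There are two kinds of pieces.

(a) If $\beta_j=0$ for all the remaining variables, then $\tau$ is bounded on the piece. Let $\tau_0$ exceed all these bounds.

(b) Otherwise, say $\beta_1\ne0$ and $\tau=z^{-\beta}v$. The logarithmic derivative $\partial_1v/v$ is bounded independently of $\epsilon$. So for small $\epsilon$ we may take $z_1v^{-1/\beta_1}$ as a new coordinate in place of $z_1$. The piece is then described by
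$$H=z^\alpha v(y,z),\qquad\tau=z^{-\beta},\qquad\psi(y,z)\,z^{\gamma-1}dy\,dz .$$
Here $v$ is a unit near the support of $\psi$. The function $\psi$ is smooth in $z\in[0,\infty)^e$, and has bounded support and bounded $z$-derivatives, uniformly in $y$.

The finitely many words with $c_w\ge1/\tau_0$ contribute terms of the type $I_A$ to (\ref{sumholes}). For the other words the pieces of kind (a) contribute nothing. It remains to study the contribution $\mathcal I(u)$ of these words on one piece of kind (b).

\emph{Step 3. Mellin transforms.} Put $\Lambda_j=\gamma_j-\alpha_js-\beta_j(\sigma-n)$ and
$$Z(s,\sigma)=\iint z^{\Lambda-1}\,\psi\,v^{-s}\,dz\,dy .$$
By (\ref{positive}) this converges for $\Re s=1/4$ and $\Re\sigma=\sigma_0$. Integrating by parts $L$ times in each $z_j$ gives
$$Z=\prod_j\frac{(-1)^L}{\Lambda_j(\Lambda_j+1)\cdots(\Lambda_j+L-1)}\iint z^{\Lambda+L-1}\,\partial_1^L\cdots\partial_e^L(\psi v^{-s})\,dz\,dy .$$
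Thus $Z$ is meromorphic on $\mathbb C^2$, with poles on the lines $\Lambda_j+i=0$, $i=0,1,\dots$

When the real parts of $s$ and $\sigma$ are bounded and $L$ is large, the last integral is $O((1+|s|)^{eL})$. Since $\beta_1\ne0$, we also have $1+|\sigma|\le C(1+|s|)(1+|\Lambda_1|)$. Finally, $\Gamma(s)$ decays exponentially in vertical strips. We obtain:

\medskip
$(*)$ \emph{On any region where $\Re\sigma$ is bounded and $1/8\le\Re s\le C$, the product of $\Gamma(s)Z(s,\sigma)$ by finitely many forms $\Lambda_j+i$ is holomorphic and decays faster than any power of $|s|+|\sigma|$.}
\medskip

Let $\nu_u$ be the image under $\tau$ of the measure $e^{-u^2H}\psi z^{\gamma-1}dy\,dz$. Mellin's formula for the exponential gives, for $\Re\sigma=\sigma_0$,
$$\int\tau^{\sigma-n}d\nu_u=\frac1{2\pi i}\int_{\Re s=1/4}u^{-2s}\,\Gamma(s)Z(s,\sigma)\,ds .$$
By $(*)$ this decays rapidly in $\sigma$. Mellin inversion therefore expresses $\nu_u([1/c_w,\infty))$ as an absolutely convergent integral. Summing over the words gives
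\begin{equation}\label{barnes}
\mathcal I(u)=\frac1{(2\pi i)^2}\int_{\Re\sigma=\sigma_0}\int_{\Re s=1/4}u^{-2s}\,\Gamma(s)Z(s,\sigma)\,\frac{\zeta_0(\sigma)}{\sigma-n}\,ds\,d\sigma ,
\end{equation}
where $\zeta_0(\sigma)=\zeta(\sigma)-\sum_{c_w\ge1/\tau_0}c_w^\sigma$.

\emph{Step 4. Moving the contours.} For fixed $\sigma$, move the inner line of (\ref{barnes}) to $\Re s=s_1$, with $s_1$ large and not the real part of a pole. By $(*)$ the new double integral is $O(u^{-2s_1})$.

The poles crossed are given by finitely many affine functions $s(\sigma)$ with rational coefficients. Two distinct such functions can agree only at a rational point, hence not on the line $\Re\sigma=\sigma_0$. The residues give finitely many terms
\begin{equation}\label{single}
u^q(\log u)^l\,\frac1{2\pi i}\int_{\Re\sigma=\sigma_0}u^{\kappa\sigma}B(\sigma)\,\zeta_0(\sigma)\,d\sigma ,
\end{equation}
where $-2s(\sigma)=\kappa\sigma+q$. By $(*)$ and Cauchy's estimates, on the region $\Re s(\sigma)\ge1/4$ the function $B$ is meromorphic. In each vertical strip it has finitely many poles, all rational, and decays rapidly.

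If $\kappa=0$, the integral in (\ref{single}) is a constant. If $\kappa<0$, move the line far to the right. This increases $\Re s(\sigma)$, and $\zeta_0$ is holomorphic and bounded there. We collect rational powers of $u$ times polynomials in $\log u$, with a remainder of arbitrarily small order.

If $\kappa>0$, move the line far to the left, which again increases $\Re s(\sigma)$. The set $\mathcal D$ lies in a vertical strip, and $\zeta$ is bounded outside a slightly larger one. Choose a horizontal segment crossing the larger strip and avoiding $\mathcal D$. By Dirichlet's approximation theorem there are arbitrarily large $y$ for which all the $c_j^{\,iy}$ are as close to $1$ as we wish. Translating the segment by such $iy$, we find heights $\pm T_i$ on which $\zeta$ is uniformly bounded. As $B$ decays, the horizontal integrals at these heights tend to $0$. The poles crossed are the rational poles of $B$ and the points of $\mathcal D$, and their residues have the form stated in (\ref{expansion}).

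The integrals $I_A$ are treated by the same argument without $\tau$ and $\sigma$. Each piece is a single integral of $u^{-2s}\Gamma(s)Z(s)$, whose poles are rational. This proves 1 and 3.

In the lattice case $\zeta$ has an imaginary period, so $\mathcal D$ is a finite union of vertical arithmetic progressions. The principal part of $\zeta$ is constant along each progression, while $B$ and its derivatives decay rapidly. Each progression thus contributes finitely many terms (\ref{terms}), with absolutely convergent trigonometric series as coefficients. This proves 2. \findem

\section{Examples}\label{exam}

\begin{enumerate}
\item \textbf{Sets that are not locally convex.}

Part 3 of the theorem applies to every compact polyhedron, every compact real algebraic set, and every compact set with piecewise analytic boundary in the subanalytic sense. Reentrant corners, cusps and parts of different dimensions are allowed. For such sets it establishes, in every dimension and to every order, the existence of the expansions asked for in \cite{AP}.

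\item \textbf{Self-similar sets.}

Let $S=\bigcup f_i(S)$. Assume that the open set condition holds with a bounded subanalytic open set $O$ such that $\partial O\subset S$. This is the compatibility condition of \cite{PW}. Put $G_0=\R^n\setminus\overline O$ and $G=O\setminus\bigcup f_i(\overline O)$. Then
$$O\setminus S=G\ \sqcup\ \bigsqcup_if_i(O\setminus S).$$
A point that lies in $f_w(\overline O)$ for arbitrarily long words belongs to $S$. Iterating the identity therefore gives (\ref{holes}).

This covers the Sierpinski gasket and carpet. It also covers the self-similar subsets of the line whose first-level pieces have non-overlapping convex hulls, whether or not they are of lattice type.

\item \textbf{Subsets of the line.}

Let $n=1$, let $S$ be any compact set, and let $\ell_j$ be the lengths of its bounded gaps. With $\theta(\ell)=\arccos\rho(\ell)$, put
$$p_u(\ell)=\P(X(0)\le u<X(\ell))=\frac{\varphi(u)}{\sqrt{2\pi}}\int_0^{\theta(\ell)}e^{-\frac12u^2\tan^2(t/2)}\,dt .$$
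Then, for some $\delta'>0$,
\begin{equation}\label{line}
\P(M_S>u)=\Psi(u)+\lambda_1(S)\frac{\varphi(u)}{\sqrt{2\pi}}+\sum_jp_u(\ell_j)+O\big(\varphi(u)e^{-\delta'u^2}\big).
\end{equation}
Indeed, if $K$ has length $W$, then $\lambda_1(S-K)=W+\lambda_1(S)+\sum\min(\ell_j,W)$. Up to exponentially small errors, $\Pi_u$ has mass $\varphi(u)/\sqrt{2\pi}$. Lemma \ref{palm} for sets with one or two points identifies the integrals of $W$ and $\min(\ell,W)$ as $\Psi(u)$ and $p_u(\ell)$. We use this for the $O(e^{\delta u^2/2})$ gaps longer than $e^{-\delta u^2/2}$. For a shorter gap, (\ref{balls}) gives $\Pi_u(W<\ell)\le Cu^2\ell^2\varphi(u)$. So both $\int\min(\ell,W)d\Pi_u$ and $p_u(\ell)$ equal $\ell\varphi(u)/\sqrt{2\pi}$ up to an exponentially small relative error. Summing gives (\ref{line}).

For the middle-third Cantor set, $\mathcal D=d+2\pi i\mathbb Z/\log3$ with $d=\log2/\log3$. For almost every $\ell<1$, the number $N(\ell)$ of gaps longer than $\ell$ satisfies
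$$N(\ell)+1=\sum_{\omega\in\mathcal D}\frac{\ell^{-\omega}}{2\omega\log3}.$$
By (\ref{line}), the tail equals $\int_0^1(N(\ell)+1)\,p_u'(\ell)\,d\ell$ up to an exponentially small error. Put $\ell=t/u$ and expand $p_u'$ in powers of $u^{-2}$; the remainders are controlled by $N(\ell)+1\le\ell^{-d}$. Inserting the Fourier series in each term gives
$$\P(M_S>u)=\frac{\varphi(u)}{4\sqrt{2\pi}\log3}\sum_{\omega\in\mathcal D}\frac{\Gamma\big(\frac{1-\omega}2\big)}{\omega}\Big(\frac u{\sqrt8}\Big)^{\omega-1}\Big[1-\frac{(1-\omega)\big(6+(\rho_4-3)\omega\big)}{6u^2}+\cdots\Big],$$
where $\rho_4=\rho^{(4)}(0)$. The bracket is an asymptotic series in $u^{-2}$ whose coefficients are polynomials in $\omega$.

\item \textbf{The Sierpinski gasket.}

Here $Q$ and $G$ are triangles and $\zeta(\sigma)=(1-3\cdot2^{-\sigma})^{-1}$. Let $y(K)$ be the smallest $\ell>0$ such that a translate of $\ell G$ contains $K$. Then $\lambda_2(\ell G\ominus K)=\lambda_2(G)(\ell-y(K))_+^2$. Take $r$ so small that $y(K)<1$. Mellin inversion of $\sum_w(c_w-y)_+^2$, together with (\ref{split}) and Lemma \ref{palm}, gives
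\begin{multline*}
\P(M_S>u)=\P(M_Q>u)-\lambda_2(G)\sum\mathop{\rm Res}\frac{2\zeta(\sigma)\int y(K)^{2-\sigma}\,\Pi_u(dK)}{\sigma(\sigma-1)(\sigma-2)}\\+O\big(\varphi(u)e^{-\delta u^2}\big).
\end{multline*}
The sum runs over $\{0,1,2\}\cup\mathcal D$ and converges absolutely. As for convex sets, there is one term for each dimension and the error is exponentially small.
\end{enumerate}

\section{Sets without a full expansion}

There are two distinct obstructions. One is already visible in the volume of tubes, and the other is not.

\begin{theo}\label{neg}
Let $n=2$.
\begin{enumerate}
\item There is a self-similar set, generated by six homotheties of ratio $1/10$ satisfying the open set condition, whose tail has no full expansion for any of our fields.
\item There are compact sets $S_0$ and $S_1$ with $\lambda_2(S_0^\epsilon)=\lambda_2(S_1^\epsilon)$ for all $\epsilon>0$, such that $S_0$ has a full expansion and $S_1$ has none, for any of our fields with $\Var(X''_{11}(0)-X''_{22}(0))>0$.
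\end{enumerate}
\end{theo}

We use one property of finite sums of terms (\ref{terms}). Group the terms with the same $(q,l)$, and let $(q,l)$ be the largest pair, in lexicographic order, whose coefficient $p$ is not zero. By almost periodicity there is $L$ such that, for large $u_0$,

\medskip
$(**)$ \emph{each interval $[u_0,Lu_0]$ contains a point $u$ where the sum has modulus at least $c\,u^q(\log u)^l$.}
\medskip

\emph{Proof of 1:} Take digits $\theta_i\in\{0,1\}$, and let $z(j)$ be the number of zeros among the first $j$ of them. Choose the digits so that $z(j)/j$ has no limit, and put $\theta=\sum_{i\ge1}9\theta_i10^{-i}$. Let $f_i(t)=t/10+t_i$, where $t_1,\dots,t_6$ are
$$(0,0),\quad(0.9,0),\quad(0,0.9),\quad(0.9,0.9),\quad(0.4,0.4),\quad(0.4+\theta/10,\,0.5).$$
The open set condition holds with the open unit square, and $d=\log6/\log10<1$. The set $S$ meets the top and bottom sides of the square in the Cantor set $\mathcal C=\{\sum9e_i10^{-i}:e_i\in\{0,1\}\}$. Only the pieces $f_5(S)$ and $f_6(S)$ touch. We claim that
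\begin{equation}\label{overlap}
\lambda_2\big(f_5(S)^\epsilon\cap f_6(S)^\epsilon\big)\asymp\epsilon^2\,2^{z(j)},
\end{equation}
where $j$ is the largest integer with $20\epsilon<10^{-j}$, and $\asymp$ means equality up to bounded factors.

For the lower bound, the two pieces share a copy of $\mathcal C\cap(\mathcal C+\theta)$. This set contains $2^{z(j)}$ points at mutual distance at least $8\cdot10^{-j}$, obtained by solving $e_i-e_i'=\theta_i$.

For the upper bound, let $p,p'\in S$ satisfy $|f_5(p)-f_6(p')|\le2\epsilon$. Then $p$ is within $10^{-j}$ of the top side, so the first $j$ maps in its address belong to the top row. Likewise those of $p'$ belong to the bottom row. If $e_i,e_i'$ are the corresponding horizontal digits, then
$$\Big|\sum_{i\le j}9(e_i-e_i'-\theta_i)10^{-i}\Big|\le3\cdot10^{-j}.$$
This forces $e_i-e_i'=\theta_i$ for all $i\le j$. So the intersection is covered by $2^{z(j)}$ discs of radius $C\epsilon$, which proves (\ref{overlap}).

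Now put $V(\epsilon)=\lambda_2(S^\epsilon)$, so that $V(\epsilon)\le C(\epsilon^{2-d}+\epsilon^2)$, and
$$W(u)=u^2\int_0^\infty V\big(\sqrt{2y}/u\big)e^{-y}\,dy=O(u^d).$$
In Lemma \ref{palm} write $x=u+y/u$. Up to $O(u^{-N}\varphi(u))$ we may assume $y\le\log^2u$ and $\|R\|\le\log u$. Then $f''=-u(I_2+O(u^{-1}\log u))$ on $B(0,2\sqrt b)$. So $K_f$ lies between the discs of radii $(1\pm Cu^{-1}\log u)\sqrt{2y}/u$. Also $\varphi(x)=\varphi(u)e^{-y}(1+O(u^{-1}))$. Using the monotonicity of $V$ and rescaling $y$, we get
$$\frac{2\pi u}{\varphi(u)}\,\P(M_S>u)=W(u)\big(1+O(u^{-1}\log^3u)\big)=W(u)+o(1).$$

For $\epsilon<0.1$, the left side of (\ref{overlap}) equals $0.06\,V(10\epsilon)-V(\epsilon)$. Since $z$ changes by at most $1$ at each step, integration gives
$$E(u):=6W(u/10)-W(u)\asymp2^{z(\lfloor\log_{10}u\rfloor)}.$$
If the tail had a full expansion, $E(u)$ would be a finite sum of terms (\ref{terms}) plus $o(1)$. Now $E\ge c$, and $\log E$ has bounded oscillation on the intervals $[u_0,Lu_0]$. By $(**)$, the ratio $\log E(u)/\log u$ would converge. This contradicts the choice of the digits.

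\medskip

\emph{Proof of 2:} Divide the unit square into $6\times6$ cells and remove the open rectangle $(\frac16,\frac56)\times(\frac26,\frac36)$. Iterate in the $32$ remaining cells. The resulting carpet has dimension $d=\log32/\log6<2$. At level $j\ge1$ it has $32^{j-1}$ holes of width $4\ell_j$ and height $\ell_j=6^{-j}$.

We add to the carpet one vertical segment in each hole. For $S_0$, the segment cuts the hole into rectangles of widths $2\ell_j$ and $2\ell_j$. For $S_1$ we do the same, except that the widths are $\ell_j$ and $3\ell_j$ when $j$ belongs to $\mathcal J=\{j_i=2^{2^i}:i\ge1\}$. In both cases, the part of the hole at distance more than $\epsilon$ from the set has area $(\ell_j-2\epsilon)_+(4\ell_j-4\epsilon)$. So the tubes have the same area. The set $S_0$ has tame holes and equal ratios, hence a full expansion by Theorem \ref{main}.

Let $W_1$ and $W_2$ be the width and height of $K$. By (\ref{balls}), $W_1\le2W_2$. For an open rectangle $A$ with sides $A_1,A_2$ we have $\lambda_2(A\ominus K)=(A_1-W_1)_+(A_2-W_2)_+$. Lemma \ref{palm} and the argument for (\ref{split}) give
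$$\Delta(u):=\P(M_{S_0}>u)-\P(M_{S_1}>u)=\sum_{j\in\mathcal J}32^{j-1}e_u(\ell_j)+O\big(\varphi(u)e^{-\delta u^2}\big),$$
where
$$e_u(\ell)=\int(\ell-W_2)_+(W_1-\ell)_+\,d\Pi_u\ \ge0 .$$

We first bound $e_u(1/u)$ from below. Write $R_{ii}=R''_{ii}(0)$, and note that $R_{11}-R_{22}=X''_{11}(0)-X''_{22}(0)$. With positive probability, $R_{11}-R_{22}>8$ and the $\mathcal C^3$ norm of $R$ is at most a fixed constant. On this event let $x=u+y/u$ with $y$ near $1/8$. For $|h|\le C/u$,
$$f(h)=x-\tfrac12\big\langle(xI_2-R''(0))h,h\big\rangle+O(u^{-3}).$$
Comparing $K_f$ with ellipses gives
$$W_i=\frac{\sqrt{8y}}u\Big(1+\frac{R_{ii}}{2u}+O(u^{-2})\Big).$$
Take $\sqrt{8y}=1+t/u$ with $1\le t+R_{11}/2\le2$. Then $W_1-1/u$ and $1/u-W_2$ both exceed $u^{-2}/2$. The corresponding values of $x$ fill an interval of length at least $cu^{-2}$, on which $|\det f''(0)|\varphi(x)\ge cu^2\varphi(u)$. Hence $e_u(1/u)\ge cu^{-4}\varphi(u)$, and
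\begin{equation}\label{lower}
\Delta(u)\ge c\,u^{d-4}\varphi(u)\qquad\text{for }u=6^j,\ j\in\mathcal J\text{ large}.
\end{equation}

For an upper bound, the integrand of $e_u(\ell)$ is at most $\ell^2$. By (\ref{balls}) it vanishes unless $x-u>u\ell^2/16$. Therefore
$$32^{j}e_u(\ell_j)\le Cu\,\varphi(u)\,\ell_j^{2-d}\,e^{-u^2\ell_j^2/16}.$$
Let $2j_i\le\log_6u\le j_i^{3/2}$. For $j\le j_i$ the exponential is at most $e^{-u/16}$. The levels $j\ge j_{i+1}=j_i^2$ satisfy $\sum\ell_j^{2-d}\le Cu^{-(2-d)\sqrt{j_i}}$. So on these intervals $\Delta(u)=O(u^{-N}\varphi(u))$ for every $N$.

Suppose that $S_1$ had a full expansion. Then $\Delta/\varphi$ would be a finite sum of terms (\ref{terms}) plus $O(u^{-5})$. The intervals above have logarithmic length tending to infinity, so $(**)$ excludes any term with $q>-5$. We would get $\Delta(u)=O(u^{-4}\varphi(u))$, which contradicts (\ref{lower}). \findem

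Both tails in part 2 are of order $u^{d-1}\varphi(u)$. The obstruction (\ref{lower}) thus appears at relative order $u^{-3}$.

\end{document}
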